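\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sgn}{\operatorname{sgn}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\title{A Short Proof of the Character Formula for Symmetric Non-Self-Adjoint Operators}
\author{Claude}
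\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the character formula of Connes, Levitina, McDonald, Sukochev and Zanin for pre-spectral triples, for every normalised trace on $\Lc_{1,\infty}$. The proof does not assume the character formula for spectral triples, and it uses no heat trace asymptotics, zeta functions or double operator integrals. It also shows that the hypothesis comparing the resolvents of $D^*D$ and $DD^*$ can be dropped, and that either one of the locality and factorisation hypotheses suffices.
\end{abstract}

\section{Introduction}

A spectral triple $(\Ac,H,D)$ determines a class in $K$-homology, and Connes' Character Formula computes the Hochschild class of its Chern character by a singular trace \cite[Section IV.2.$\gamma$]{Connes}. On a space with boundary the natural operator $D$, for instance the Dirac operator with Dirichlet conditions, is only symmetric. Building on work of Hilsum \cite{Hilsum}, Connes, Levitina, McDonald, Sukochev and Zanin introduced pre-spectral triples to describe this situation and extended the Character Formula to them \cite[Theorem 5.7]{CLMSZ}. We give a direct proof of their theorem.

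The self-adjoint case has been treated many times. Connes' proof for unital algebras and Dixmier traces is presented in \cite[Section 10.4]{GVF}, and semifinite versions are in \cite{BF,CPRS}. Carey, Rennie, Sukochev and Zanin \cite{CRSZ} passed to arbitrary normalised traces; see also the monograph \cite{LMSZ}. For non-unital algebras, Higson \cite[Appendix C]{Higson} gave an argument with zeta residues, but the step from residues to singular traces has a gap, discussed in \cite{SZ,CR}. Carey and Rennie \cite{CR} deduced a residue formula from the proof of the non-unital local index formula, and obtained Dixmier traces under further assumptions. The non-unital formula for all normalised traces is the main result of the memoir of Sukochev and Zanin \cite{SZ}, on which \cite{CLMSZ} depends.

\subsection{Motivation}

The formula in question is
\[
\varphi\Big(\sum\gamma a_0\,\partial(a_1)\cdots\partial(a_p)(1+D^*D)^{-p/2}\Big)=\Ch(c),
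\]
where $c=\sum a_0\otimes\cdots\otimes a_p$ is a Hochschild cycle, $\partial(a)$ is the commutator of $D$ with $a$, and $\varphi$ is a normalised trace. The proof in \cite{CLMSZ} replaces $D$ by a self-adjoint ``clone'' and then has three substantial parts.
\begin{enumerate}
\item The hypotheses of \cite{SZ} are verified for the clone. This involves integration in the quasi-Banach space $\Lc_{1,\infty}$.
\item The main theorem of \cite{SZ} is applied. Its proof goes through a heat trace asymptotic, the continuation of a zeta function, an integral representation for differences of complex powers, and a Tauberian argument.
\item The operator $DD^*$ is exchanged for $D^*D$. This uses a hypothesis on their resolvents, an inequality of Ricard \cite{Ricard}, and the integral representation again.
\end{enumerate}

We keep the clone, since $\Ch$ is defined through it, and replace all three parts. For the first, the factor $a_0$ can carry all of the summability, so the other factors need only be estimated in operator norm. For the second, we cut off with a single resolvent, whose commutators can be computed exactly. We then read off $\varphi$ by comparing two approximations of finite rank (Lemma \ref{approximation}); this step does not need a compact resolvent. For the third, we compare two entries of one commutator. The result is Theorem \ref{main}. Beyond basic operator theory, the only result used without proof is the general eigenvalue criterion for traces, Theorem \ref{criterion}, and only for self-adjoint operators.

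Several ideas below come from earlier work. Splitting $[D,a]$ into a phase part and a modulus part, discarding coboundaries, and moving a commutator onto a cutoff function are all due to Connes \cite{GVF}, and were refined in \cite{CPRS,CRSZ}. We condense the coboundary calculations into a binomial formula, using the simplest case of Gerstenhaber's homotopy for cup products \cite{Gerstenhaber}. Lemma \ref{approximation} is a variant of Pietsch's method of computing traces from finite rank approximations \cite{Pietsch}. The calculus of orders is that of Connes and Moscovici \cite[Appendix B]{CM}, and factorisation is used to improve summability in \cite[Section 4]{CLMSZ}.

\subsection{Plan of this paper}

Section \ref{traces section} contains the lemma on traces. Section \ref{triples section} recalls pre-spectral triples and places the clone in the calculus of orders. In Section \ref{conditions section} we prove the Character Formula under three simple conditions, and in Section \ref{main section} we apply it to the clone. Appendix \ref{appendix} proves a standard lemma on orders.

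\section{Singular values and traces}\label{traces section}

Hilbert spaces are complex, separable and infinite dimensional. For a bounded operator $X$ and $k\geq0$, let $\mu(k,X)$ be the distance in operator norm from $X$ to the operators of rank at most $k$. The ideal $\Lc_{s,\infty}$ is defined by $\mu(k,X)=O((k+1)^{-1/s})$, and $\Lc_1$ is the trace class. H\"older's inequality gives $\Lc_{p,\infty}\cdot\Lc_{1,\infty}\subseteq\Lc_{p/(p+1),\infty}$. We also use the Ky Fan norms
\[
\|X\|_{(n)}=\sum_{k<n}\mu(k,X)\leq\|X\|_1 .
\]

A trace on $\Lc_{1,\infty}$ is a linear functional $\varphi$, not necessarily continuous, with $\varphi(XY)=\varphi(YX)$ for $X\in\Lc_{1,\infty}$ and bounded $Y$. It is normalised if it takes the value $1$ on one, and hence on every, positive operator with singular values $1/(k+1)$. The following consequence of \cite{DFWW} is contained in \cite[Theorem 10.1.3]{LSZ}.

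\begin{theorem}\label{criterion}
Let $X\in\Lc_{1,\infty}$ be self-adjoint, with eigenvalues $\lambda(k,X)$ listed with multiplicity by non-increasing modulus. If $\sum_{k<n}\lambda(k,X)=z\log n+O(1)$, then $\varphi(X)=z$ for every normalised trace $\varphi$.
\end{theorem}

In particular, normalised traces vanish on $\Lc_1$.

\begin{lemma}\label{approximation}
Let $X\in\Lc_{1,\infty}$, and let $A_n\in\Lc_1$ satisfy
\[
\sum_{k\geq n}\mu(k,A_n)=O(1),\qquad \|X-A_n\|_{(n)}=O(1),\qquad \Tr(A_n)=z\log n+O(1)
\]
as $n\to\infty$. Then $\varphi(X)=z$ for every normalised trace $\varphi$.
\end{lemma}
\begin{proof}
Truncating the Schmidt series of $A_n$ after $n$ terms changes it by $O(1)$ in trace norm. After doing so and taking real and imaginary parts, we may assume that $X$ is self-adjoint and that $A_n$ has rank at most $2n$. Let $X_n$ be the part of $X$ belonging to its first $n$ eigenvalues. Then $\|X-X_n\|_{(n)}\leq n\mu(n,X)=O(1)$. Since $X_n-A_n$ has rank at most $3n$,
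\[
\|X_n-A_n\|_1\leq3\|X_n-A_n\|_{(n)}=O(1).
\]
Hence $\Tr(X_n)=z\log n+O(1)$, and Theorem \ref{criterion} applies.
\end{proof}

\section{Pre-spectral triples and their clones}\label{triples section}

\subsection{Definitions}

The definitions in this subsection are those of \cite[Sections 3 and 5]{CLMSZ}.

\begin{definition}
A pre-spectral triple $(\Ac,H,D)$ consists of a $*$-algebra $\Ac$ of bounded operators on $H$ and a closed symmetric operator $D$ on $H$ such that, for each $a\in\Ac$:
\begin{enumerate}[{\rm (i)}]
\item $a$ maps $\dom(D^*)$ into $\dom(D)$, and $[D^*,a]$ has a bounded extension $\partial(a)$;
\item $a(1+D^*D)^{-1/2}$ is compact.
\end{enumerate}
An even triple comes with a self-adjoint unitary $\gamma$ commuting with $\Ac$ and anticommuting with $D$. For an odd triple we put $\gamma=1$.
\end{definition}

Put $\Lambda_1=(1+D^*D)^{1/2}$, $\Lambda_2=(1+DD^*)^{1/2}$ and $H_j^\infty=\bigcap_n\dom(\Lambda_j^n)$. As $D\subseteq D^*$,
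\begin{equation}\label{domains}
\bigcap_n\dom(D^n)\subseteq H_j^\infty\subseteq\bigcap_n\dom((D^*)^n),\qquad j=1,2.
\end{equation}
For an operator $X$ preserving $H_j^\infty$, write $R_j(X)=[\Lambda_j^2,X]\Lambda_j^{-1}$.

\begin{definition}
Let $x$ range over $\Ac\cup\partial(\Ac)$ and $j$ over $\{1,2\}$. The triple is $p$-dimensional if $x\Lambda_j^{-p}\in\Lc_{1,\infty}$. It is smooth if, for all $n\geq0$, $x$ maps $\dom((D^*)^n)$ into $\dom(D^n)$ and $R_j^n(x)$ is bounded.
\end{definition}

The clone is the algebra $\Ac\otimes q$ acting on $H\otimes\Cplx^2$, together with the self-adjoint operator $D_2$, where
\[
q=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
D_2=\begin{pmatrix}0&D^*\\D&0\end{pmatrix},\qquad \dom(D_2)=\dom(D)\oplus\dom(D^*).
\]
To define the Chern character one doubles once more. Let $P$ be the projection onto $\ker(D_2)$ and let $\sgn(0)=0$. On $K=H\otimes\Cplx^4$ put
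\[
\widetilde F=\begin{pmatrix}\sgn(D_2)&P\\P&-\sgn(D_2)\end{pmatrix},\qquad
\pi(x)=\begin{pmatrix}x\otimes q&0\\0&0\end{pmatrix},
\]
for any bounded operator $x$ on $H$. Let $\Gamma=\diag(\gamma,\gamma,-\gamma,-\gamma)$ in the even case and $\Gamma=1$ in the odd case. Finally, put
\[
\widetilde D=D_2\oplus(-D_2),\qquad \Lambda=(1+\widetilde D^2)^{1/2}=\diag(\Lambda_1,\Lambda_2,\Lambda_1,\Lambda_2).
\]
Both $\widetilde F$ and $\Gamma$ are self-adjoint unitaries commuting with $\Lambda$. The operator $\Gamma$ commutes with $\pi(\Ac)$, and in the even case it anticommutes with $\widetilde F$.

\subsection{Smoothness and orders}

For the moment let $\Lambda\geq1$ be any self-adjoint operator on a Hilbert space $K$. We consider linear maps $X$ of $K^\infty=\bigcap_n\dom(\Lambda^n)$ into itself, and identify the bounded ones with their extensions to $K$. Put
\[
\delta(X)=[\Lambda,X],\qquad \nabla(X)=[\Lambda^2,X]=2\delta(X)\Lambda+\delta^2(X).
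\]
Write $X\in\op^m$ if $\Lambda^sX\Lambda^{-s-m}$ is bounded for every real $s$, and let
\[
\Psi^m=\{X\;:\;\nabla^k(X)\in\op^{m+k}\text{ for all }k\geq0\}.
\]
The Leibniz rule gives $\Psi^m\Psi^n\subseteq\Psi^{m+n}$. If $X$ commutes with $\Lambda$ and $X\Lambda^{-m}$ is bounded, then $X\in\Psi^m$. The next lemma is standard \cite[Appendix B]{CM}; a proof is included in Appendix \ref{appendix}.

\begin{lemma}\label{orders}
\begin{enumerate}[{\rm (i)}]
\item Suppose that a bounded operator $X$ and its adjoint preserve $K^\infty$, and that $\nabla^k(X)\Lambda^{-k}$ and $\nabla^k(X^*)\Lambda^{-k}$ are bounded for all $k\geq0$. Then $X\in\Psi^0$.
\item If $X\in\Psi^m$ and $n$ is an integer, then $[\Lambda^n,X]\in\Psi^{m+n-1}$.
\end{enumerate}
\end{lemma}

We apply this to the operator $\Lambda$ of the previous subsection.

\begin{proposition}\label{clone}
Let $(\Ac,H,D)$ be a smooth pre-spectral triple and let $a\in\Ac$. Then $\pi(a)$ and $\pi(\partial(a))$ belong to $\Psi^0$, and
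\[
[\widetilde F\Lambda,\pi(a)]-\pi(\partial(a))\in\Psi^{-1}.
\]
\end{proposition}
\begin{proof}
Let $x\in\Ac\cup\partial(\Ac)$. By \eqref{domains}, $x$ maps $H_1^\infty$ and $H_2^\infty$ into $\bigcap_n\dom(D^n)$, where $\Lambda_1^{2l}$ and $\Lambda_2^{2l}$ both act as $(1+D^2)^l$. So $\pi(x)$ preserves $K^\infty$, and for $i,j\in\{1,2\}$ the $(i,j)$ entry of $\nabla^k(\pi(x))\Lambda^{-k}$ is
\[
\frac12\sum_{l=0}^k(-1)^{k-l}\binom kl\Lambda_i^{2l}x\Lambda_j^{k-2l}=\frac12R_j^k(x).
\]
This is bounded, and the other entries vanish. Since $\partial(a)^*=\partial(-a^*)$, the same holds for $x^*$. Lemma \ref{orders}(i) gives $\pi(x)\in\Psi^0$.

The inclusions $D\subseteq D^*$ and $a(\dom(D^*))\subseteq\dom(D)$ show that $[\widetilde D,\pi(a)]=\pi(\partial(a))$. Also $\widetilde F|\widetilde D|=\widetilde D$, so $\widetilde F\Lambda-\widetilde D=\widetilde F(\Lambda+|\widetilde D|)^{-1}\in\Psi^{-1}$. The last assertion follows.
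\end{proof}

\section{Sufficient conditions for the Character Formula}\label{conditions section}

Throughout this section $\varphi$ is a normalised trace, $p\geq1$ is an integer, and we assume the following.

\begin{hypothesis}\label{hypothesis}
The operator $\Lambda\geq1$ is self-adjoint, $F$ and $\Gamma$ are self-adjoint unitaries commuting with $\Lambda$, and $\Ac$ is a subalgebra of $\Psi^0$. Moreover:
\begin{enumerate}[{\rm (i)}]
\item $\Gamma$ commutes with $\Ac$, and $\Gamma F=\varepsilon F\Gamma$ with $\varepsilon=\pm1$;
\item $d(a):=[F\Lambda,a]$ belongs to $\Psi^0$ for all $a\in\Ac$;
\item $a\Lambda^{-p}\in\Lc_{1,\infty}$ for all $a\in\Ac$.
\end{enumerate}
\end{hypothesis}

We split
\begin{equation}\label{splitting}
d(a)=\alpha(a)+\beta(a),\qquad \alpha(a)=[F,a]\Lambda,\qquad \beta(a)=F\delta(a).
\end{equation}
Since $d(a)$ and $\beta(a)$ lie in $\Psi^0$, both $[F,a]$ and $[F,\delta(a)]=\delta([F,a])$ lie in $\Psi^{-1}$. Note that $F$ anticommutes with $[F,a]$.

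\subsection{Summability}

Let $\Ac^n$ be the ideal of $\Ac$ spanned by the products of $n$ elements, and put
\[
\Ic=\{x\in\Psi^0\;:\;x\Lambda^{-p-1}\in\Lc_{p/(p+1),\infty}\},\qquad \Ic_m=\Ic\Lambda^{-m}.
\]

\begin{lemma}\label{summability}
\begin{enumerate}[{\rm (i)}]
\item $\Ic$ is an ideal of $\Psi^0$, and $\Psi^0\,\Ic_m\Psi^{-n}\subseteq\Ic_{m+n}$.
\item If $X\in\Ic_m$ and $0\leq m\leq p+1$, then $\mu(k,X)=O((k+1)^{-m/p})$. In particular $\Ic_p\subseteq\Lc_{1,\infty}$, and $\Ic_m\subseteq\Lc_1$ for $m>p$.
\item If $a\in\Ac^6$, then $a\in\Ic$ and $[F,a]\in\Ic_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $\Lambda^{p+1}Y\Lambda^{-p-1}$ is bounded for $Y\in\Psi^0$, and $\Lambda^{-m}\Psi^{-n}=\Psi^0\Lambda^{-m-n}$.

For bounded $x$ and $0\leq m\leq n$, cutting the spectrum of $\Lambda$ at $t=(k+1)^{1/p}$ gives
\[
\mu(k,x\Lambda^{-m})\leq t^{n-m}\mu(k,x\Lambda^{-n})+t^{-m}\|x\|.
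\]
With $n=p+1$ this proves (ii). With $m=1$ and $n=p$ it shows that $a\Lambda^{-1}\in\Lc_{p,\infty}$ for $a\in\Ac$. Hence, for $a_1,a_2,a_3\in\Ac$,
\[
a_1a_2a_3\Lambda^{-p-1}=a_1\Lambda^{-1}\Big(a_2\Lambda^{-p}\cdot\Lambda^{p+1}a_3\Lambda^{-p-1}+\delta(a_2)\cdot a_3\Lambda^{-p}\cdot\Lambda^{-1}\Big)
\]
lies in $\Lc_{p,\infty}\cdot\Lc_{1,\infty}$. Thus $\Ac^3\subseteq\Ic$. By the Leibniz rule, $d$ and $\delta$ map $\Ac^6=\Ac^3\cdot\Ac^3$ into $\Ic$. So does $\alpha$, by \eqref{splitting}, and (iii) follows.
\end{proof}

For $r\geq1$ we use the cutoff $f_r$ and its derivative $g_r$:
\[
h_r=(r^2+\Lambda^2)^{-1},\qquad f_r=r^2h_r,\qquad g_r=r\frac{df_r}{dr}=2r^2\Lambda^2h_r^2 .
\]
All three belong to $\Psi^{-2}$.

\begin{lemma}\label{cutoff criterion}
If $X\in\Ic_p$ and $\Tr(Xf_r)=z\log r+O(1)$ as $r\to\infty$, then $\varphi(X)=z/p$.
\end{lemma}
\begin{proof}
We have $\|\Lambda f_r\|\leq r$ and $\|\Lambda^{-1}(1-f_r)\|\leq r^{-1}$. Lemma \ref{summability}(ii), applied to $X\Lambda^{-1}$ and $X\Lambda$, gives a constant $C$ with
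\[
\mu(k,Xf_r)\leq Cr(k+1)^{-1-1/p},\qquad \mu(k,X-Xf_r)\leq Cr^{-1}(k+1)^{-1+1/p}.
\]
Take $r=n^{1/p}$. The first bound has sum $O(1)$ over $k\geq n$, and the second has sum $O(1)$ over $k<n$. Now apply Lemma \ref{approximation} with $A_n=Xf_r$.
\end{proof}

\subsection{Hochschild cycles}

A tensor $c=\sum a_0\otimes\cdots\otimes a_p\in\Ac^{\otimes(p+1)}$, written with the summation index suppressed, is a Hochschild cycle if it is annihilated by
\begin{align*}
b(a_0\otimes\cdots\otimes a_p)&=\sum_{j=0}^{p-1}(-1)^ja_0\otimes\cdots\otimes a_ja_{j+1}\otimes\cdots\otimes a_p\\
&\quad+(-1)^pa_pa_0\otimes a_1\otimes\cdots\otimes a_{p-1}.
\end{align*}
For the rest of this section \emph{we fix a Hochschild cycle $c$ with every $a_0\in\Ac^6$.}

An $n$-cochain with values in an $\Ac$-bimodule $\Mc$ is an $n$-linear map $\eta$ from $\Ac$ to $\Mc$; a $0$-cochain is an element of $\Mc$. Its coboundary is
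\begin{align*}
(b\eta)(a_1,\dots,a_{n+1})&=a_1\eta(a_2,\dots,a_{n+1})+\sum_{j=1}^n(-1)^j\eta(\dots,a_ja_{j+1},\dots)\\
&\quad+(-1)^{n+1}\eta(a_1,\dots,a_n)a_{n+1}.
\end{align*}
The $1$-cocycles are the derivations. If $\Mc$ is an algebra, the cup product is
\[
(\eta\smile\theta)(a_1,\dots,a_{n+m})=\eta(a_1,\dots,a_n)\theta(a_{n+1},\dots,a_{n+m}).
\]
It satisfies $b(\eta\smile\theta)=b\eta\smile\theta+(-1)^n\eta\smile b\theta$, so it makes the cohomology a ring.

Call a bilinear form $\tau$ on $\Ac^6\times\Mc$ \emph{tracial} if $\tau(a_0a,X)=\tau(a_0,aX)$ and $\tau(aa_0,X)=\tau(a_0,Xa)$ for all $a\in\Ac$. For such a form and any $(p-1)$-cochain $\eta$,
\begin{equation}\label{pairing}
\sum\tau\big(a_0,(b\eta)(a_1,\dots,a_p)\big)=0.
\end{equation}
Indeed, the left side is the value on $bc$ of $a_0\otimes\cdots\otimes a_{p-1}\mapsto\tau(a_0,\eta(a_1,\dots,a_{p-1}))$. This is the only way in which we use $bc=0$.

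Define
\begin{align*}
V&=\sum\Gamma a_0[F,a_1]\cdots[F,a_p],\\
W&=\sum\Gamma a_0[F,a_1]\cdots[F,a_{p-1}]F\delta(a_p)\Lambda^{-1},\\
Z&=\sum\Gamma F[F,a_0][F,a_1]\cdots[F,a_p].
\end{align*}
By Lemma \ref{summability}, $V,W\in\Ic_p$ and $Z\in\Ic_{p+1}\subseteq\Lc_1$.

\begin{proposition}\label{binomial}
We have $\varphi\big(\sum\Gamma a_0\,d(a_1)\cdots d(a_p)\Lambda^{-p}\big)=\varphi(V)+p\,\varphi(W)$.
\end{proposition}
\begin{proof}
We work in the algebra $\Sc=\Psi^0/\Psi^{-1}$, on which $\delta$ acts as a derivation. In $\Sc$ the element $F$ commutes with $a$ and $\delta(a)$ and anticommutes with $\alpha(a)$. Hence $\beta$ and $\alpha=d-\beta$ are derivations $\Ac\to\Sc$. For any derivation $\theta:\Ac\to\Sc$, applying $\delta$ to $\theta(aa')=\theta(a)a'+a\theta(a')$ gives
\[
\delta\smile\theta+\theta\smile\delta=-b(\delta\circ\theta).
\]
Take $\theta=\delta$ and $\theta=\alpha$, and write $\sim$ for equality modulo coboundaries. Multiplication by $F$ preserves coboundaries, so
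\[
\beta\smile\beta=\delta\smile\delta\sim0,\qquad
\beta\smile\alpha=F(\delta\smile\alpha)\sim-F(\alpha\smile\delta)=\alpha\smile\beta.
\]
The binomial theorem in the cohomology ring now yields
\begin{equation}\label{binomial formula}
d^{\smile p}\sim\alpha^{\smile p}+p\,\alpha^{\smile(p-1)}\smile\beta.
\end{equation}

Put $\tau(a_0,X)=\varphi(\Gamma a_0X\Lambda^{-p})$ for $a_0\in\Ac^6$ and $X\in\Psi^0$. Since $\varphi$ vanishes on $\Ic_{p+1}$ and $[\Lambda^{-p},a]\in\Psi^{-p-1}$, this defines a tracial form on $\Ac^6\times\Sc$. By \eqref{pairing}, the two sides of \eqref{binomial formula} have the same pairing with $c$. On the right side, move every factor $\Lambda$ to the end of the product. By Lemma \ref{orders}(ii) the error lies in $\Ic_{p+1}$, and we obtain $\varphi(V)+p\,\varphi(W)$.
\end{proof}

\subsection{The cutoff computation}

\begin{proposition}\label{cutoff}
As $r\to\infty$, both $\Tr(Vf_r)$ and $\Tr(Wg_r)$ equal $\frac12\Tr(Z)+O(r^{-1/2})$.
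\end{proposition}
\begin{proof}
We have $0\leq g_r\leq2(1-f_r)\leq2r^{-1/2}\Lambda^{1/2}$ and $\Ic_{p+1/2}\subseteq\Lc_1$. Therefore
\begin{equation}\label{small}
\|X(1-f_r)\|_1+\|Xg_r\|_1=O(r^{-1/2})\qquad\text{for }X\in\Ic_{p+1}.
\end{equation}

We first compare the two traces. The form $\Tr(\Gamma a_0X)$ is tracial on $\Ac^6\times\Psi^{-p-1}$. The cochain $[F,a_1]\cdots[F,a_{p-1}]Ff_r$ takes values in $\Psi^{-p-1}$, and its coboundary is $(-1)^p[F,a_1]\cdots[F,a_{p-1}][Ff_r,a_p]$. Since $[Ff_r,a_p]=[F,a_p]f_r+F[f_r,a_p]$, equation \eqref{pairing} gives
\begin{equation}\label{transfer}
\Tr(Vf_r)=-\sum\Tr\big(Y[f_r,a_p]\big),\qquad Y=\Gamma a_0[F,a_1]\cdots[F,a_{p-1}]F\in\Ic_{p-1}.
\end{equation}
Using the identity $[h_r,X]=-h_r\nabla(X)h_r$ twice, we find
\[
[f_r,a]=\big(h_r\nabla^2(a)-\nabla(a)\big)r^2h_r^2=-\delta(a)\Lambda^{-1}g_r+B_r\Lambda^{-2}g_r,
\]
where $B_r=\frac12(h_r\nabla^2(a)-\delta^2(a))$. As $\|\Lambda^2h_r\|\leq1$, the operators $\Lambda^{3/2}B_r\Lambda^{-3/2}$ are bounded uniformly in $r$. Hence
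\[
\|YB_r\Lambda^{-2}g_r\|_1\leq\|Y\Lambda^{-3/2}\|_1\,\|\Lambda^{3/2}B_r\Lambda^{-3/2}\|\,\|\Lambda^{-1/2}g_r\|=O(r^{-1/2}),
\]
and \eqref{transfer} becomes
\[
\Tr(Vf_r)=\Tr(Wg_r)+O(r^{-1/2}).
\]

It remains to evaluate one of the two traces. Put $\sigma=(-1)^{p+1}\varepsilon$. From $F[F,a_0]=a_0-Fa_0F$ and $F[F,a]F=-[F,a]$ we get $Z=V+\sigma FVF$. If $\sigma=1$, then by \eqref{small}
\[
2\Tr(Vf_r)=\Tr(Zf_r)=\Tr(Z)+O(r^{-1/2}).
\]
If $\sigma=-1$, then $FZF=-Z$, so $\Tr(Z)=0$. Conjugation by $F$ changes $a_0$ by an element of $\Ic_1$ and $\delta(a_p)$ by an element of $\Psi^{-1}$. It multiplies the product of the other factors of $W$ by $(-1)^{p-1}\varepsilon=-1$. Thus $W+FWF\in\Ic_{p+1}$, and by \eqref{small}
\[
2\Tr(Wg_r)=\Tr\big((W+FWF)g_r\big)=O(r^{-1/2}).\qedhere
\]
\end{proof}

\begin{theorem}\label{abstract formula}
Assume Hypothesis \ref{hypothesis}, and let $c=\sum a_0\otimes\cdots\otimes a_p$ be a Hochschild cycle with every $a_0\in\Ac^6$. Then for every normalised trace $\varphi$,
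\[
\varphi\Big(\sum\Gamma a_0\,d(a_1)\cdots d(a_p)\Lambda^{-p}\Big)=\frac12\sum\Tr\big(\Gamma F[F,a_0]\cdots[F,a_p]\big).
\]
\end{theorem}
\begin{proof}
By Proposition \ref{cutoff}, $\Tr(Vf_r)=O(1)$, so $\varphi(V)=0$ by Lemma \ref{cutoff criterion}. Since $W\Lambda^{-1}\in\Lc_1$ and $r\mapsto\Lambda f_r$ is continuously differentiable in norm,
\[
\Tr(Wf_r)=\Tr(Wf_1)+\int_1^r\Tr(Wg_t)\frac{dt}{t}=\frac12\Tr(Z)\log r+O(1).
\]
Lemma \ref{cutoff criterion} gives $p\,\varphi(W)=\frac12\Tr(Z)$. Now apply Proposition \ref{binomial}.
\end{proof}

\section{The Character Theorem for symmetric operators}\label{main section}

We return to a pre-spectral triple and the notation of Section \ref{triples section}. For $c=\sum a_0\otimes\cdots\otimes a_p$ put
\[
\Omega(c)=\sum\gamma a_0\,\partial(a_1)\cdots\partial(a_p),\qquad
\Ch(c)=\frac12\Tr\Big(\sum\Gamma\widetilde F\prod_{k=0}^p[\widetilde F,\pi(a_k)]\Big).
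\]
The cycle $c$ is called local if it is unchanged when its first tensor factor is multiplied on the left by some positive $\phi\in\Ac$.

\begin{theorem}\label{main}
Let $p\geq1$ be an integer, let $(\Ac,H,D)$ be a smooth $p$-dimensional pre-spectral triple, even or odd, and let $c\in\Ac^{\otimes(p+1)}$ be a Hochschild cycle. Suppose that $c$ is local or that $\Ac=\Ac\cdot\Ac$. Then for every normalised trace $\varphi$ on $\Lc_{1,\infty}$,
\[
\varphi\big(\Omega(c)(1+D^*D)^{-p/2}\big)=\varphi\big(\Omega(c)(1+DD^*)^{-p/2}\big)=\Ch(c).
\]
\end{theorem}
\begin{proof}
Under either assumption we can write $c$ with every $a_0\in\Ac^6$; in the local case, replace $a_0$ by $\phi^5a_0$. The nonzero entries of $\pi(a)\Lambda^{-p}$ are $\frac12a\Lambda_j^{-p}\in\Lc_{1,\infty}$. Together with Proposition \ref{clone}, this shows that $\pi(\Ac)$, $\Lambda$, $\widetilde F$ and $\Gamma$ satisfy Hypothesis \ref{hypothesis}. In particular $\Ch(c)$ is defined.

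The formula $\widetilde\varphi(X)=\sum_{i=1}^4\varphi(X_{ii})$ defines a normalised trace for the space $K=H\otimes\Cplx^4$. Apply Theorem \ref{abstract formula} to it. By Proposition \ref{clone} we may replace each $d(\pi(a_k))$ by $\pi(\partial(a_k))$, with an error in $\Ic_{p+1}\subseteq\Lc_1$. This gives
\begin{equation}\label{average}
\Ch(c)=\widetilde\varphi\big(\pi(\Omega(c))\Lambda^{-p}\big)=\tfrac12\varphi\big(\Omega(c)\Lambda_1^{-p}\big)+\tfrac12\varphi\big(\Omega(c)\Lambda_2^{-p}\big).
\end{equation}

Write $\pi(\Omega(c))=\sum y\,\pi(\partial(a_p))$, where $y=\Gamma\pi(a_0)\pi(\partial(a_1))\cdots\pi(\partial(a_{p-1}))\in\Ic$. By Lemma \ref{orders}(ii),
\[
\pi(\Omega(c))\Lambda^{-p}-\sum y\Lambda^{-p}\pi(\partial(a_p))\in\Ic_{p+1}\subseteq\Lc_1 .
\]
The first two columns of $\pi(\partial(a_p))$ are equal, so the same is true of $y\Lambda^{-p}\pi(\partial(a_p))$. Subtracting the $(1,2)$ entry from the $(1,1)$ entry, we get
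\[
\Omega(c)\Lambda_1^{-p}-\Omega(c)\Lambda_2^{-p}\in\Lc_1 .
\]
Hence the two terms on the right of \eqref{average} are equal.
\end{proof}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 5.7]{CLMSZ}. That theorem assumes both locality and $\Ac=\Ac\cdot\Ac$. It also assumes that $R_j^k(x)\Lambda_j^{-p}\in\Lc_{1,\infty}$ for all $k$, and that the difference of the resolvents of $D^*D$ and $DD^*$, localised by $\Ac$ when $p>1$, lies in $\Lc_{p/4,\infty}$. Neither of these last two conditions is needed. As in \cite{CLMSZ}, the parity of $p$ need not match that of the triple.
\end{remark}

\appendix

\section{Proof of Lemma \ref{orders}}\label{appendix}

\begin{proof}[Proof of {\rm (i)}]
Fix $k\geq0$ and put $Y=\nabla^k(X)$. Iterating $\Lambda^2Y=Y\Lambda^2+\nabla(Y)$ gives
\[
\Lambda^{2n}Y\Lambda^{-2n-k}=\sum_{j=0}^n\binom nj\nabla^{k+j}(X)\Lambda^{-k-2j},
\]
which is bounded. The same applies to $\nabla^k(X^*)$, which is the formal adjoint of $(-1)^kY$. Thus $\Lambda^sY\Lambda^{-s-k}$ is bounded for $s=2n$ and for $s=-2n-k$, for every $n\geq0$. By the three lines theorem it is bounded for all real $s$.
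\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
By the Leibniz rule and the identity $[\Lambda^{-1},X]=-\Lambda^{-1}\delta(X)\Lambda^{-1}$, it suffices to show that $\delta(\Psi^m)\subseteq\Psi^m$. Since $\delta$ commutes with $\nabla$ and $\nabla^k(\Psi^m)\subseteq\Psi^{m+k}$, it is enough to show that $\delta(\Psi^m)\subseteq\op^m$ for every $m$.

Let $X\in\Psi^m$ and $Y=\Lambda^s\delta(X)\Lambda^{-s-m}\in\op^1$. Then
\[
\Lambda Y+Y\Lambda=\Lambda^{1/2}B\Lambda^{1/2},\qquad B=\Lambda^{s-1/2}\nabla(X)\Lambda^{-s-m-1/2},
\]
and $B$ is bounded. We solve this equation by the classical integral of Heinz \cite{Heinz}. For $\xi,\eta\in K^\infty$, integrating the derivative of $t\mapsto\langle Ye^{-t\Lambda}\xi,e^{-t\Lambda}\eta\rangle$ gives
\[
\langle Y\xi,\eta\rangle=\int_0^\infty\langle B\Lambda^{1/2}e^{-t\Lambda}\xi,\Lambda^{1/2}e^{-t\Lambda}\eta\rangle\,dt .
\]
Since $\int_0^\infty\|\Lambda^{1/2}e^{-t\Lambda}\xi\|^2\,dt=\frac12\|\xi\|^2$, the Cauchy--Schwarz inequality yields $\|Y\|\leq\frac12\|B\|$.
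\end{proof}

\end{document}
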